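\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newenvironment{rmk}{\medskip\noindent\emph{Remark}:}{\medskip}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\M{\mathcal M}
\newcommand\BC{\mathcal{BC}^c}
\newcommand\one{\mathbf 1}
\newcommand\Br{\mathrm{Br}}
\newcommand\St{\mathrm{St}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}

\title{Braid cobordisms and flag varieties: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove the theorems of Khovanov and Thomas on actions of the braid cobordism category. A single uniqueness argument accounts for the movie moves in their three settings, and removes the scalar ambiguity. The underlying affine braid group action on the cotangent bundle of the flag variety is obtained from three line bundles on a blow-up and the acyclicity lemma.
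\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov and Thomas \cite{KT} proposed that a braid group action on a triangulated category should come with natural transformations indexed by braid cobordisms. They worked this out for
\begin{itemize}
\item complexes of modules over the zigzag ring $A_n$, with the action of \cite{KS};
\item coherent sheaves on a surface, with the action of \cite{ST};
\item coherent sheaves on the cotangent bundle of the variety $Fl$ of full flags in $\C^n$, where they also constructed the braid group action.
\end{itemize}
We give short proofs of all three results. Let $\BC_m$ be the category of combinatorial braid cobordisms on $m$ strands. The functors from it in \cite{KT} are defined up to scalars. Ours are genuine functors, as was expected there.

\begin{theorem}\label{thmA}
The action of $\Br_{n+1}$ on complexes of $A_n$-modules extends to a monoidal functor on $\BC_{n+1}$. Up to sign, branch points act by the four bimodule maps of \cite[\S3.2]{KT}.
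\end{theorem}

\begin{theorem}\label{thmX}
Let $X$ be a smooth quasiprojective complex surface containing an $A_n$-chain of $-2$-curves. The action of $\Br_{n+1}$ on $D^b(X)$ extends to a monoidal functor on $\BC_{n+1}$.
\end{theorem}

In both theorems a negative branch point has degree $2$, as in \cite{KT}, and acts nontrivially for $n\ge2$.

\begin{theorem}\label{thmK}
The twists $T_1,\dots,T_{n-1}$ of $D^b(T^*Fl)$ are invertible and satisfy the braid relations. For $n\ge3$ they extend to an action of the affine braid group. The action of $\Br_n$ extends to a monoidal functor on $\BC_n$, which can be chosen nonzero on every cobordism.
\end{theorem}

One difference from \cite{KT} should be stated at once. The degree $2$ maps proposed there for negative branch points on $T^*Fl$ do not exist when $n\ge3$; we prove this at the end of the paper. Theorem~\ref{thmK} uses the same positive maps as \cite{KT}, and new negative maps of degree $0$.

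The passage to cobordisms rests on one principle:

\medskip
\emph{The map assigned to a movie with at most one branch point depends only on the first and last frames.}
\medskip

For isotopies and positive branch points this was used, up to scalars, in \cite{KT}, following Khovanov and Bar-Natan. Negative branch points were treated there by computations, move by move. We observe that a negative map is determined by its composite with the opposite positive map, and that this composite sees only which two strands are joined. So no move needs to be inspected. We fix the scalars by normalizing in a simpler category. That idea appears in Rouquier's work on braid actions \cite{Ro}, and in Blanchet's and Sano's on Khovanov homology \cite{Bl,Sa}. Elias and Krasner \cite{EK} obtained a genuine functor for Rouquier complexes by checking the moves.

The braid relations on $T^*Fl$ have several proofs. The one in \cite{KT} decomposes a triple product of kernels and follows the evaluation maps through the decomposition. Riche \cite{Ri} and Bezrukavnikov--Riche \cite{BR} deform to the Grothendieck resolution and treat general groups. Cautis and Kamnitzer \cite{CK} start from a categorical $\mathfrak{sl}_n$-action, and there is an approach through mixed Hodge modules, see \cite{Vi}. We stay on $T^*Fl$ and show that, after conjugation by a line bundle, each side of the relation is the structure sheaf of the same reduced scheme. The only cohomology we compute is that of $\PP^1$ and of a blow-up with smooth centre. That the kernels should be Cohen--Macaulay structure sheaves is known from \cite{BR}, where it is proved for all Weyl group elements using modular representation theory. Pushing down a Koszul complex is Kempf's method \cite{Ke}.

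Section~\ref{s2} contains the uniqueness argument and Theorem~\ref{thmA}. Section~\ref{s3}, which is independent of it, constructs the affine braid group action. Section~\ref{s4} completes Theorems~\ref{thmX} and~\ref{thmK}. Like \cite{KT}, we take the weak actions of \cite{KS,ST} as given. We use none of the lemmas of \cite{KT}.

\section{Functors on braid cobordisms}\label{s2}

\subsection{A criterion}

The objects of $\BC_m$ are words in $\sigma_1^{\pm1},\dots,\sigma_{m-1}^{\pm1}$. A \emph{movie} is a sequence of steps. A step of type I is a Reidemeister move of braid words. A step of type II, or \emph{branch point}, inserts or deletes one letter. It is \emph{positive} if it inserts $\sigma_i$ or deletes $\sigma_i^{-1}$; the reverse steps are \emph{negative}. Morphisms are movies modulo the moves of Carter and Saito \cite[Chapter 3]{CS}. We need only the following description of their list. A move is either a locality move, which exchanges two steps performed in disjoint subwords, or it equates two movies with the same ends, each having at most one branch point.

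Let $\M$ be a monoidal category with unit $\one$ whose morphisms have even degrees. In the examples $\Hom^d$ denotes bimodule maps of degree $d$, or maps of kernels $M\to N[d]$. Morphisms have degree $0$ unless we say otherwise. Put $R=\Hom^0(\one,\one)$.

Suppose that $T_1,\dots,T_{m-1}$ are invertible objects, with inverses $T_i'$, satisfying the braid relations up to isomorphism. Write $T_g$ for the product given by a word $g$. As $T_g$ is invertible, each of its endomorphisms of degree $d$ is $z\otimes\id$ for a unique $z\in\Hom^d(\one,\one)$. So $\Br_m$ acts on $\Hom^d(\one,\one)$ by the rule
\[
\id_{T_g}\otimes z=g(z)\otimes\id_{T_g}.
\]
Call a morphism $f\colon M\to N$ of invertible objects \emph{generating} if every morphism $M\to N$ is $f\circ(r\otimes\id)$ for a unique $r\in R$. Isomorphisms are generating. The property is preserved by composing with isomorphisms and by tensoring with invertible objects. Two generating morphisms $M\to N$ differ by a unit of $R$.

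\begin{prop}\label{crit}
Assume that we have
\begin{itemize}
\item[\rm(a)] generating morphisms $u_i\colon\one\to T_i$ and $u_i'\colon T_i'\to\one$;
\item[\rm(b)] a monoidal functor $Q$, defined on the degree $0$ part of $\M$, which is injective on $R$ and makes every $u_i$ invertible;
\item[\rm(c)] elements $z_{kl}=z_{lk}\in\Hom^d(\one,\one)$, for distinct $k,l\in\{1,\dots,m\}$, on which $\Br_m$ acts by permuting the indices, such that for each $i$ there is a unique $\delta_i\in\Hom^d(T_i,\one)$ with $\delta_iu_i=z_{i,i+1}$.
\end{itemize}
Then $g\mapsto T_g$ extends to a monoidal functor $F\colon\BC_m\to\M$ taking the steps $\emptyset\to\sigma_i$, $\sigma_i^{-1}\to\emptyset$ and $\sigma_i\to\emptyset$ to $u_i$, $u_i'$ and $\delta_i$.
\end{prop}

\begin{proof}
By (a), $u_i'$ is $u_i\otimes\id_{T_i'}$ followed by an isomorphism $T_iT_i'\cong\one$. Hence $Q(u_i')$ is invertible, and by (c) there is a unique $\delta_i'\in\Hom^d(\one,T_i')$ with $\delta_i'u_i'=z_{i,i+1}\otimes\id$. We assign $u_i,u_i',\delta_i,\delta_i'$, tensored with identities, to the four kinds of branch point.

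Use the $Q(u_i)$ and $Q(u_i')$ to identify every $Q(T_g)$ with the unit object. Call $f\colon T_g\to T_h$ \emph{normalized} if $Q(f)$ is then the identity. Composites and tensor products of normalized maps are normalized, and so are the maps of positive steps. Since $Q$ is injective on $R$, \emph{a normalized generating map $T_g\to T_h$ is the only normalized map $T_g\to T_h$}.

We claim that there is a normalized isomorphism $T_g\to T_h$ whenever $g$ and $h$ represent the same braid. It is enough to treat the defining relations $g\sim h$. For each of them there is a word $k$ from which both sides are reached by one positive step:
\[
\begin{array}{ll}
\sigma_i^{\pm1}\sigma_i^{\mp1}\sim\emptyset, & k=\sigma_i^{-1};\\
\sigma_i\sigma_j\sim\sigma_j\sigma_i, & k=\sigma_i;\\
\sigma_i\sigma_j\sigma_i\sim\sigma_j\sigma_i\sigma_j,\qquad & k=\sigma_i\sigma_j.
\end{array}
\]
This gives normalized generating maps $f\colon T_k\to T_g$ and $f'\colon T_k\to T_h$. Take any isomorphism $\phi\colon T_g\to T_h$ and rescale it by a unit so that $\phi f=f'$. Then $\phi$ is normalized, which proves the claim. We assign these normalized isomorphisms to the steps of type I.

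Now $F$ is defined on movies and respects composition and concatenation of words. Locality moves hold by the interchange law in $\M$. For the other moves it suffices to show that, if $S$ has at most one branch point, then $F(S)$ depends only on the ends of $S$. The exponent sums of the ends tell us whether there is a branch point, and its sign.

If there is none, or a positive one, then $F(S)$ is normalized and generating, hence unique.

Otherwise $S$ is the reverse of a movie $\bar S\colon g\to h$ with one positive branch point. The braid $hg^{-1}$ is conjugate to a generator, so its permutation is a transposition $(k\,l)$. We claim that $F(S)$ is the unique morphism of degree $d$ with
\begin{equation}\label{char}
F(S)\circ F(\bar S)=z_{kl}\otimes\id_{T_g}.
\end{equation}
Suppose first that $\bar S$ is a single step, performed between words $\tau_1$ and $\tau_2$. Then the claim is the defining property of $\delta_i$ or $\delta_i'$, tensored with $T_{\tau_1}$ and $T_{\tau_2}$, because $hg^{-1}=\tau_1\sigma_i\tau_1^{-1}$ and so $\tau_1(z_{i,i+1})=z_{kl}$. Adding steps of type I preserves the claim: a step and its reverse give inverse isomorphisms, and $z_{kl}\otimes\id$ commutes with them. Since $F(\bar S)$ and $z_{kl}$ depend only on $g$ and $h$, so does $F(S)$.
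\end{proof}

In two of the examples the $z_{kl}$ arise as follows. Suppose that $\varpi_1,\dots,\varpi_n\in\Hom^2(\one,\one)$ satisfy
\begin{equation}\label{weights}
\sigma_i(\varpi_j)=\varpi_j\quad(j\ne i),\qquad
\sigma_i(\varpi_i)=\varpi_{i-1}-\varpi_i+\varpi_{i+1},
\end{equation}
where $\varpi_0=\varpi_{n+1}=0$. Then $\Br_{n+1}$ permutes the elements $y_k=\varpi_k-\varpi_{k-1}$, $1\le k\le n+1$, in the standard way. We put $z_{kl}=y_k+y_l$, so that $z_{i,i+1}=\varpi_{i+1}-\varpi_{i-1}$.

\subsection{The rings $A_n$}

The ring $A=A_n$ is graded by path length. It has a $\Z$-basis consisting of idempotents $(i)$, arrows $(i|i\pm1)$, and central loops $X_i$ of degree $2$, with vertices in $\{1,\dots,n\}$. A path of length two equals $X_i$ if it starts and ends at $i$, and is zero otherwise. Longer paths vanish. Set $X_0=X_{n+1}=0$ and $B_{ij}=A(i)\otimes_\Z(j)A$. The complexes
\[
T_i=\big(B_{ii}\xrightarrow{\ \beta_i\ }A\big),\qquad
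T_i'=\big(A\xrightarrow{\ \gamma_i\ }B_{ii}\{-2\}\big)
\]
have $A$ in cohomological degree $0$. Here $\beta_i$ is multiplication and
\[
\gamma_i(1)=X_i\otimes(i)+(i)\otimes X_i+\sum_{j=i\pm1}(j|i)\otimes(i|j).
\]
Up to homotopy they are mutually inverse and satisfy the braid relations \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\M$ be the homotopy category of bounded complexes whose terms are finite sums of grading shifts of $A$ and the $B_{ij}$. It acts on complexes of $A$-modules by tensor product, and $R=\Z$. Let $u_i$ and $u_i'$ be the identity on the term $A$.

The bimodule maps factoring through sums of shifts of the $B_{ij}$ form a tensor ideal. Let $Q$ be induced by the quotient by this ideal. It kills $B_{ii}$, so it inverts $u_i$ and $u_i'$. A nonzero homogeneous map $A\to B_{ij}$ has positive degree, because $(i)\otimes(j)$ does not commute with $X_i$. A nonzero homogeneous map $B_{ij}\to A$ has nonnegative degree. So the ideal meets $R$ in zero, and (b) holds. Every degree $0$ chain map $A\to T_i$ or $T_i'\to A$ is an integer multiple of $u_i$ or $u_i'$, and $Q$ detects the integer. This gives (a).

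For $j\ne i$ the element $X_j$ kills $B_{ii}$ on both sides, so $\sigma_i(X_j)=X_j$. As in \cite{KT}, regard $\gamma_i$ as a homotopy on $T_i$. We have
\[
\beta_i\gamma_i(1)=X_{i-1}+2X_i+X_{i+1},\qquad
\gamma_i\beta_i\big((i)\otimes(i)\big)=X_i\otimes(i)+(i)\otimes X_i.
\]
So right multiplication by $X_i$ is homotopic to left multiplication by $-(X_{i-1}+X_i+X_{i+1})$. Thus $\varpi_j=(-1)^jX_j$ satisfies \eqref{weights}.

A morphism $T_i\to A$ is the same as a central element killing the image of $\beta_i$, and composing with $u_i$ returns that element. As $z_{i,i+1}=(-1)^i(X_{i-1}-X_{i+1})$ is such an element, (c) holds and Proposition~\ref{crit} applies. Both $\delta_i$ and $\delta_i'$ are multiplication by $z_{i,i+1}$ on the term $A$. So $u_i,u_i',(-1)^i\delta_i,(-1)^i\delta_i'$ are the maps $w_1,\dots,w_4$ of \cite{KT}.
\end{proof}

\section{The affine braid group and $T^*Fl$}\label{s3}

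\subsection{Notation and kernels}

All functors are derived. Write
\[
K=T^*Fl=\{(x,V)\in\mathrm{End}(\C^n)\times Fl:\ xV_k\subset V_{k-1}\text{ for all }k\},
\]
and $\ell_k=V_k/V_{k-1}$. Let $\pi_i\colon Fl\to Fl_i$ forget $V_i$. The map $t_i\colon\ell_{i+1}\to\ell_i$ induced by $x$ vanishes on a smooth irreducible divisor $\iota_i\colon N_i\hookrightarrow K$. There is a $\PP^1$-bundle $p_i\colon N_i\to T^*Fl_i$, and $\cO(N_i)=\ell_i\ell_{i+1}^{-1}$ has degree $-2$ on its fibres. The twist $T_i$ of \cite{KT} is the cone on the counit $a_ib_i\to\id$, where $a_i=\iota_{i*}p_i^*$ and $b_i=p_{i*}\iota_i^!$.

We work with kernels on $K\times K$. The second factor is the target, and is marked by primes. Convolution is written as juxtaposition, in the order of composition of functors. A line bundle on $K$ also denotes the corresponding kernel on the diagonal $\Delta$.

Let $\St\subset K\times K$ be the subscheme $x=x'$. It is the union of the conormal bundles of the $GL_n$-orbits in $Fl\times Fl$, so it has dimension $\dim K$ \cite[\S3.3]{CG}. The affine map
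\[
q\colon K\times K\to K\times Fl
\]
forgetting $x'$ embeds $\St$ as a closed subscheme. For $J\subset\{1,\dots,n-1\}$ put
\[
W_J=\{(x,V,V')\in K\times Fl:\ V_k=V_k'\text{ for }k\notin J\},\qquad Z_J=W_J\cap\St.
\]
On the $\PP^1$-bundle $W_i\to K$, the tautological map $s_i\colon\ell_i'\to\ell_{i+1}$ vanishes on $\Delta$. The subscheme $Z_i$ is the zero divisor of $t_is_i\colon\ell_i'\to\ell_i$. So it is the reduced union of $\Delta$ and $Y_i=N_i\times_{T^*Fl_i}N_i$. Put $S_i=\cO_{Z_i}$. Multiplication by $t_i$ gives an exact sequence
\begin{equation}\label{seq}
0\to\cO_\Delta\xrightarrow{\ u_i\ }\cO_{Z_i}(N_i,0)\to\cO_{Y_i}(N_i,0)\to0.
\end{equation}

The middle term is the kernel of $T_i$. Indeed, by flat base change $a_ib_i$ has kernel $\cO_{Y_i}(N_i,0)[-1]$. Its counit is restriction to $\Delta\cap Y_i=N_i$ (the counit for $p_i$), followed by the boundary map of $0\to\cO_K\to\cO_K(N_i)\to\cO_{N_i}(N_i)\to0$ (the counit for $\iota_i$). Restriction to $\Delta$ maps \eqref{seq} to this sequence, so the counit is the boundary map of \eqref{seq}. We therefore set
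\[
T_i=S_i\,\ell_i\ell_{i+1}^{-1},\qquad T_i'=\ell_i^{-1}S_i\,\ell_i.
\]
Since $V_k=V_k'$ on $Z_i$ for $k\ne i$,
\begin{equation}\label{comm}
S_i\text{ commutes with }\ell_i\ell_{i+1}\text{ and with }\ell_k\text{ for }k\ne i,i+1.
\end{equation}

Let $P$ be a product of $S_i$'s and line bundles. The entries of $x$ and $x'$ act equally on each factor, hence on $P$. As $q$ is affine, it follows that \emph{if $q_*P$ is a sheaf, then $P$ is a sheaf on $\St$ and is determined by $q_*P$}. We compute $q_*P$ with the next lemma, in which $\Pi_i$ denotes $\pi_i^*\pi_{i*}$ applied in the second factor of $K\times Fl$.

\begin{lemma}\label{tri}
For every kernel $P$ there is an exact triangle
\[
\ell_i'\otimes\Pi_i\big(\ell_i'^{-1}\otimes q_*P\big)\to\Pi_i(q_*P)\to q_*(S_iP).
\]
\end{lemma}

\begin{proof}
To form $q_*(S_iP)$, in the second factor we pull $P$ back along $W_i\to K$, tensor with $\cO_{Z_i}$, and push forward along $V'\colon W_i\to Fl$. Resolve $\cO_{Z_i}$ by $\ell_i'\ell_i^{-1}\to\cO_{W_i}$ and apply flat base change to $W_i=K\times_{Fl_i}Fl$.
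\end{proof}

\subsection{Invertibility}

\begin{prop}\label{inv}
$S_i\ell_iS_i\cong\ell_{i+1}$. Consequently $T_iT_i'\cong\cO_\Delta\cong T_i'T_i$ and $T_i\ell_{i+1}T_i\cong\ell_i$.
\end{prop}

\begin{proof}
On the $\PP^1$-bundle $\pi_i$ we have $\pi_{i*}\ell_i=0$ and $\pi_{i*}\ell_i^2=\det(V_{i+1}/V_{i-1})[-1]$. The resolution of $\cO_{Z_i}$ then gives $\Pi_i(\cO_{Z_i})=\cO_{W_i}$ and $\Pi_i(\ell_i'\otimes\cO_{Z_i})=\ell_{i+1}\otimes\cO_{W_i}$. By Lemma~\ref{tri} with $P=\ell_iS_i$, the complex $q_*(S_i\ell_iS_i)$ is the cone on a map $\phi\colon\ell_i'\to\ell_{i+1}$ of line bundles on $W_i$.

Over $K\setminus N_i$ the kernel $S_i$ is $\cO_\Delta$, so there the cone is a line bundle on $\Delta$. Hence $\phi=fs_i$, where $f$ is a function on $K$ with no zeros outside $N_i$. No positive multiple of $N_i$ is principal, since $\cO(N_i)$ has degree $-2$ on a curve. So $f$ is a unit and the cone is $\ell_{i+1}|_\Delta$. The remaining isomorphisms follow from \eqref{comm}.
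\end{proof}

\subsection{The braid relations}

Put $\rho=\bigotimes_k\det V_k^*$. By \eqref{comm}, $T_i'=\rho S_i\rho^{-1}$ for every $i$. So the braid relations for the $T_i$ follow from those for the $S_i$, and these follow from the symmetry in $i,j$ of the next statement.

\begin{theorem}\label{YB}
Let $J=\{i,j\}$, $i\ne j$. Let $P=S_iS_jS_i$ if $|i-j|=1$, and $P=S_iS_j$ otherwise. Then $P$ is the structure sheaf of $(Z_J)_{\rm red}$.
\end{theorem}

We use the acyclicity lemma \cite{PS} in the following form. On a smooth variety, a complex of vector bundles in degrees $[-c,0]$ which is exact outside a closed set of codimension $c$ has cohomology only in degree $0$. By the Auslander--Buchsbaum formula, that cohomology sheaf has no embedded points.

\begin{proof}
Suppose first that $|i-j|=1$, and put $(i_1,i_2,i_3)=(i,j,i)$. Let $B$ be the Bott--Samelson variety of sequences of flags $(V^0,V^1,V^2,V^3)$ in which $V^{k-1}$ and $V^k$ differ at most in position $i_k$. It carries line bundles
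\[
\Lambda_k=\ell_{i_k}(V^k)\otimes\ell_{i_k}(V^{k-1})^{-1},\qquad k=1,2,3.
\]
The map $\nu=(V^0,V^3)$ goes onto the variety of pairs of flags agreeing outside $J$. When $j=i+1$, a point of its fibre is a line contained in two given planes of the three-dimensional space $V_{i+2}/V_{i-1}$. When $j=i-1$ it is, dually, a plane containing two given lines. So $\nu$ is the blow-up of the smooth codimension two locus $Fl\times_{Fl_i}Fl$. Along an exceptional line, $V^0$ and $V^3$ are fixed and $V^1=V^2$ moves in a fibre of $\pi_i$. Therefore
\begin{equation}\label{deg}
\Lambda_1,\ \Lambda_2,\ \Lambda_3\ \text{ have degrees }\ -1,\ 0,\ 1\ \text{ on the exceptional lines.}
\end{equation}

Apply Lemma~\ref{tri} three times, starting from $\cO_\Delta$. This builds $q_*P$ by successive extensions from the eight objects $G_I[\,|I|\,]$, $I\subset\{1,2,3\}$. By flat base change, $G_I$ is the pullback to $W_J$ of $\nu_*\bigotimes_{k\in I}\Lambda_k$. The construction also gives a map $G_\emptyset\to q_*P$ whose cone is built from the other seven.

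If $E$ is the exceptional divisor, then $\nu_*\cO(E)=\nu_*\cO=\cO$, and $\nu_*\cO(-E)$ is the ideal sheaf of the centre. By \eqref{deg}, each $G_I$ is therefore a line bundle on $W_J$, except that for $I=\{3\}$ and $\{2,3\}$ it is a line bundle times the ideal of $W_i\subset W_J$. In particular $G_\emptyset=\cO_{W_J}$.

\smallskip
\emph{$P$ is a structure sheaf without embedded points.} Let $c=\dim Fl$. In $K\times Fl$ the smooth subvarieties $W_J$ and $W_i$ have codimensions $c-3$ and $c-1$. So the line bundles above have projective dimension $c-3$, and the two ideals have projective dimension $c-2$. Hence every $G_I[\,|I|\,]$ is locally a complex of vector bundles in degrees $[-c,0]$, and the same follows for $q_*P$. Its support lies in $\St$, which has codimension $c$. By the acyclicity lemma $q_*P$ is a sheaf without embedded points. The cone on $\cO_{W_J}\to q_*P$ lies in negative degrees, so this map is surjective. Thus $P=\cO_Z$ for a closed subscheme $Z\subset Z_J$ without embedded points.

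\smallskip
\emph{$Z$ contains every point of $Z_J$.} Let $(x,V,V')\in Z_J$. If $j=i+1$, the two planes above are $x$-stable, so their intersection contains an $x$-stable line. The case $j=i-1$ is dual. We obtain a point of $B$ over $(V,V')$ whose four flags are $x$-stable. As $x$ is nilpotent, these give four points of $K$, with consecutive pairs in $Z_i,Z_j,Z_i$. Now $P$ is the pushforward from $K^4$ of the tensor product of three structure sheaves. Evaluation at our point of $K^4$ gives maps $\cO_{K\times K}\to P\to\cO_{(x,V,V')}$ whose composite takes $1$ to $1$. So $(x,V,V')$ is in the support of $P$.

\smallskip
\emph{$Z_J$ is generically reduced.} It is a homogeneous bundle over a partial flag variety. The fibre is the product of a vector space (the nilradical of the parabolic) and the scheme $\St$ for $n=3$. So take $n=3$. After changing the sign of $x'$, $\St$ is the zero fibre of the moment map for $GL_3$ acting on $T^*(Fl\times Fl)$. The rank of the derivative of a moment map is the dimension of the orbit. The ambient dimension is $12$ and the components of $\St$ have dimension $6$, so it is enough to find a dense orbit in each component. For $V=V'$ take $x$ regular nilpotent. For $V\ne V'$ the possible $x$ form a sum of at most two root spaces, with linearly independent roots. On it a maximal torus fixing $V$ and $V'$ has a dense orbit.

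\smallskip
So $Z$ is generically reduced, has no embedded points, and has the same points as $Z_J$. Hence $Z=(Z_J)_{\rm red}$.

For $|i-j|>1$ the same proof applies with two steps in place of three. Now $\nu$ is an isomorphism and all four $G_I$ are line bundles on $W_J$, which has codimension $c-2$. The intermediate flag takes each of its subspaces from $V$ or $V'$, so it is $x$-stable. Finally $Z_J=\{t_is_i=t_js_j=0\}$ is reduced, since $t_i,s_i,t_j,s_j$ are independent coordinates.
\end{proof}

\subsection{The affine generator}

Let $n\ge3$. The extra generator of \cite{KT} is $T_0=\tau T_{n-1}\tau^{-1}$, where $\tau=\ell_1^{-1}w$ and $w=T_1\cdots T_{n-1}$. We use the usual rotation argument in the extended affine braid group.

\begin{prop}\label{aff}
Conjugation by $\tau$ takes $T_i$ to $T_{i+1}$ for all $i\in\Z/n$. Hence $T_0,\dots,T_{n-1}$ satisfy the affine braid relations.
\end{prop}

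\begin{proof}
For $1\le i\le n-2$ we have $wT_iw^{-1}\cong T_{i+1}$, which commutes with $\ell_1$. The case $i=n-1$ is the definition of $T_0$. By Proposition~\ref{inv}, $T_1\ell_1^{-1}\cong\ell_2^{-1}T_1^{-1}$, and so
\[
\tau^2\cong(\ell_1\ell_2)^{-1}T_1^{-2}w^2 .
\]
The $n$th power of $\sigma_1\cdots\sigma_{n-1}$ is central in $\Br_n$, so $w^2T_{n-1}w^{-2}\cong T_1$. This commutes with $(\ell_1\ell_2)^{-1}T_1^{-2}$, which settles the case $i=0$. Any two indices can be rotated so that neither is $0$, and then Theorem~\ref{YB} gives the required relation.
\end{proof}

\section{Braid cobordisms and coherent sheaves}\label{s4}

\subsection{Surfaces}

Let $C=C_1\cup\dots\cup C_n\subset X$ be the chain, and $E_i=\cO_{C_i}$. Let $\M$ consist of the kernels supported on $\Delta\cup(C\times C)$. Restriction to an open set containing $C$ is monoidal, so by compactifying we may assume that $X$ is projective and connected. Then $R=\C$. With $U_i=E_i^\vee\boxtimes E_i$, the twists and their inverses are given by triangles
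\begin{equation}\label{twists}
U_i\xrightarrow{\ \ev_i\ }\one\xrightarrow{\ u_i\ }T_i,\qquad
T_i'\xrightarrow{\ u_i'\ }\one\xrightarrow{\ \ev_i'\ }U_i[2].
\end{equation}
The functors are mutually inverse and satisfy the braid relations \cite[Theorem 1.2]{ST}. So do the kernels, because an equivalence determines its kernel up to isomorphism \cite{Or}.

The chain contracts to an $A_n$ singularity, so $\omega_X$ is trivial near $C$. Fix a trivialization. Serre duality then gives a graded cyclic trace on $\Ext^2(M,M)$ for $M$ supported on $C$. We take $\ev_i'$ to be the coevaluation for this duality. Put $H=\Hom^2(\one,\one)$ and $\alpha_i=\ev_i\circ\ev_i'\in H$. For $z\in H$ let $\lambda_i(z)$ be the trace of the map $E_i\to E_i[2]$ induced by $z$.

Adjunction and Serre duality give
\begin{equation}\label{homs}
\Hom^k(U_i,\one)\cong\Ext^k(E_i,E_i),\qquad
\Hom^k(\one,U_i)\cong\Ext^{k-2}(E_i,E_i),
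\end{equation}
and $\Ext^*(E_i,E_i)=\C[\theta]/(\theta^2)$ with $\theta$ of degree $2$. Under the first isomorphism $z\circ\ev_i$ is the action of $z$ on $E_i$.

\begin{lemma}\label{refl}
The matrix $\lambda_i(\alpha_j)$ is the Cartan matrix of type $A_n$, and $\sigma_i(z)=z-\lambda_i(z)\alpha_i$ for all $z\in H$.
\end{lemma}

\begin{proof}
On $E_i$, the class $\alpha_j$ acts as the sum of the composites $E_i\to E_j\to E_i$ over Serre dual bases of $\Ext^*(E_i,E_j)$ and $\Ext^*(E_j,E_i)$. By graded cyclicity its trace is $\chi(E_j,E_i)=-C_i\cdot C_j$.

Next, $u_i\circ z=(\id\otimes z)\circ u_i=(\sigma_i(z)\otimes\id)\circ u_i=u_i\circ\sigma_i(z)$. So $\sigma_i(z)-z$ factors through $\ev_i$, and by \eqref{homs} it is a multiple of $\alpha_i$. As $\lambda_i(\alpha_i)=2$, it remains to show that $\lambda_i(\sigma_i(z)+z)=0$.

The evaluation map $U_i(E_i)=E_i\otimes\Ext^*(E_i,E_i)\to E_i$ is split surjective. The complementary summand is $T_i(E_i)[-1]\cong E_i[-2]$, embedded by $\theta\otimes1-1\otimes\theta$. On $U_i(E_i)$ the endomorphism $z\otimes\id+\id\otimes z$ of $U_i$ acts as a multiple of $\theta\otimes1+1\otimes\theta$. This kills the summand, since $\theta^2=0$. So $z+\sigma_i(z)$ acts as zero on $T_i(E_i)$, and hence on $E_i$.
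\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmX}]
Condition (a) follows from the long exact sequences of \eqref{twists}, using \eqref{homs}. For (b) let $Q$ be restriction to $X\setminus C$, which kills the $U_i$.

Let $\varpi_1,\dots,\varpi_n$ be the basis of the span of the $\alpha_j$ dual to the $\lambda_i$. By Lemma~\ref{refl}, $\alpha_i=2\varpi_i-\varpi_{i-1}-\varpi_{i+1}$ and \eqref{weights} holds. Since $\Ext^1(E_i,E_i)=0$, the first triangle in \eqref{twists} gives an exact sequence
\[
0\to\Hom^2(T_i,\one)\xrightarrow{\ \circ\,u_i\ }H\xrightarrow{\ \lambda_i\ }\C.
\]
As $\lambda_i(\varpi_{i+1}-\varpi_{i-1})=0$, condition (c) holds and Proposition~\ref{crit} applies.
\end{proof}

The $\varpi_j$ are, up to an overall sign, the classes $X_j$ used for negative branch points in \cite[\S5.1]{KT}. Their description there by de Rham classes is not needed.

\subsection{The cotangent bundle}

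\begin{proof}[Proof of Theorem~\ref{thmK}]
The group actions were constructed in Section~\ref{s3}. Let $\M$ consist of the kernels supported on $\St$, so that $R=H^0(\cO_K)$. Take $u_i$ from \eqref{seq}. The kernel $T_i'$ is a line bundle on $Z_i$ which is trivial on $\Delta$; let $u_i'$ be restriction to $\Delta$. The cokernel of $u_i$ and the kernel of $u_i'$ are line bundles on $Y_i$. Since $Y_i$ and $\Delta$ are distinct irreducible varieties of the same dimension, there are no nonzero maps in either direction between these sheaves and $\cO_\Delta$. This gives (a), and the uniqueness in (c) for $d=0$.

The locus $K^\circ=\{x^{n-1}\ne0\}$ is the complement of the $N_i$. It is defined by a condition on $x$, so restriction to $K^\circ\times K^\circ$ is monoidal. It serves as $Q$ in (b).

Let $f$ be a matrix entry of $x^{n-1}$, and put $z_{kl}=f$ for all $k,l$. As $f$ is a function of $x$, it is fixed by $\Br_n$. It vanishes on $N_i$, so it kills the cokernel of $u_i$. Multiplication by $f$ on $T_i$ therefore factors as $u_i\delta_i$, and then $\delta_iu_i=f$. So (c) holds and Proposition~\ref{crit} applies.

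If a cobordism $S$ has $r$ negative branch points, then $Q(F(S))=f^r$ by \eqref{char}. So $F(S)$ is nonzero on the structure sheaf of any point where $f\ne0$.
\end{proof}

\begin{rmk}
In \cite[\S5.2]{KT} a negative branch point is to act by a map $\delta_i\colon T_i\to\cO_\Delta[2]$ with $\delta_iu_i=X_{i+1}-X_{i-1}$. Here $X_j$ is the class $c_1(\det V_j^*)\in H^1(\Omega_K^1)\cong H^1(T_K)$, viewed in $\Hom^2(\cO_\Delta,\cO_\Delta)$. For $n\ge3$ there is no such map.

To see this, evaluate on the structure sheaf $\cO_{Fl}=a_i(\cO_{Fl_i})$ of the zero section. The counit $a_ib_i\to\id$ is split surjective on objects in the image of $a_i$. So $u_i$ vanishes on $\cO_{Fl}$, and so would $\delta_iu_i$. On the other hand, a class in $H^1(T_K)$ induces an element of $\Ext^2(\cO_{Fl},\cO_{Fl})$ whose component in $H^1$ of the normal bundle is, up to sign, its projection there. This is the usual obstruction to deforming a submanifold. The zero section is Lagrangian, so the projection is the restriction $H^1(\Omega^1_K)\to H^1(\Omega^1_{Fl})$. The classes $X_1,\dots,X_{n-1}$ restrict to a basis, so $X_{i+1}-X_{i-1}$ has nonzero restriction when $n\ge3$.
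\end{rmk}

\end{document}
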